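\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\stcw}{\operatorname{stcw}}
\newcommand{\ecw}{\operatorname{ecw}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\torw}{\operatorname{torw}}
\newcommand{\Eloc}{E_{\operatorname{loc}}}
\newcommand{\Wall}{\operatorname{Wall}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}\quad}

\title{Slim Tree-Cut Width via Bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slim tree-cut width ($\stcw$) is an edge-cut counterpart of treewidth due to
Ganian and Korchemna. Its algorithmic use rests on their theorem that it is
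asymptotically equivalent to super edge-cut width ($\sec$), a parameter whose
decompositions are spanning trees of supergraphs. The known proof passes through
two normal forms for tree-cut decompositions and a case analysis of thin nodes.

We give a short proof from the definitions which needs none of these steps. It
treats each 2-edge-connected component separately, counts the edges in a torso,
and joins the components by the bridges of the graph. It also gives the stronger
bounds $\stcw\le 2\sec-1$ and $\sec\le\stcw^2$, the latter being optimal up to
lower-order terms. The same lemmas yield the characterization of slim tree-cut
width by forbidden immersions, and a faster approximation algorithm with a better
guarantee.
\end{abstract}

\section{Introduction}

Many hard graph problems become tractable when the input can be decomposed along
small separators. For vertex separators, the standard measure of such
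decomposability is treewidth. For edge cuts, the right measure has been harder to
find. Wollan's \emph{tree-cut width}~\cite{Wollan} has a good structure theory,
but problems such as \textsc{Edge Disjoint Paths} are $\mathsf{W}[1]$-hard with
respect to it~\cite{GO}. The \emph{edge-cut width} of Brand et al.~\cite{ECW}
supports simple dynamic programming along a spanning tree, but it can increase
when a vertex is deleted.

Ganian and Korchemna~\cite{GK} reconciled the two approaches by introducing
\emph{slim tree-cut width} ($\stcw$). Their central result is that this variant
of tree-cut width is asymptotically equivalent to \emph{super edge-cut width}
($\sec$), the least edge-cut width of a supergraph.\footnote{Section~\ref{sec:prelims}
contains the definitions. Bounds and proofs attributed to~\cite{GK} are those of
the 2022 arXiv version.} Precisely, they show that
\[
\stcw(G)\le \sec(G)^2+4\sec(G)
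\qquad\text{and}\qquad
\sec(G)\le 3(\stcw(G)+1)^2,
\]
and that the second bound is constructive in cubic time. The equivalence is what
allows algorithms for edge-cut width to be transferred to slim tree-cut width.

Both halves of their proof rely on the \emph{nice} tree-cut decompositions of
Ganian, Kim and Szeider~\cite{GKS}. The first half refines these into
\emph{very nice} decompositions and then compares three types of thin children
with an optimal spanning tree. The second half checks that making a decomposition
nice does not increase its slim width, builds a spanning tree by separate rules
for different kinds of nodes, and bounds several classes of feedback edges.

\runin{Contribution.}
We prove the equivalence without any normal form and without appealing to earlier
results on either parameter (Theorem~\ref{thm:main}). The proof has three steps,
each a paragraph long.
\begin{enumerate}
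\item A spanning tree of edge-cut width $s$ is already a tree-cut decomposition
of slim width at most $2s-1$.
\item In a decomposition of slim width $k$, each torso has fewer than $k^2$ edges
that lie on cycles of the graph.
\item Give each 2-edge-connected component its own copy of the decomposition
tree, attach its vertices as leaves, and join the copies by the bridges. The
resulting forest has edge-cut width at most $k^2$.
\end{enumerate}
The saving in the last step comes from the use of separate copies. Bridges are
the only edges that slim width fails to control, and they may be placed awkwardly
in a given decomposition. Rather than rearranging the decomposition around them,
we make all of them edges of the forest, where they cost nothing.

These three steps also give short proofs of the two other principal results
of~\cite{GK}, the characterization by forbidden immersions and the approximation
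algorithm. Apart from textbook facts, the former uses only the grid theorem and
the latter only an approximation algorithm for treewidth.
Table~\ref{tab:bounds} compares the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lcc@{}}
\toprule
 & Ganian and Korchemna~\cite{GK} & This paper\\
\midrule
Bound on $\stcw$ when $\sec=s$ & $s^2+4s$ & $2s-1$\\
Bound on $\sec$ when $\stcw=k$ & $3(k+1)^2$ & $k^2$\\
Time to construct the spanning tree & cubic & quadratic\\
Slim width found when $\stcw\le\omega$ & $6(\omega+1)^3$ & $4\omega^2+1$\\
Time for this approximation & $2^{\bigoh(\omega^2\log\omega)}\cdot n^4$
 & $2^{\bigoh(\omega^2)}\cdot n$\\
\bottomrule
\end{tabular}
\caption{Previous and new bounds.}
\label{tab:bounds}
\end{table}

\runin{Related Work.}
Reading a spanning tree as a tree-cut decomposition is an idea from~\cite{ECW}
and~\cite{GK}, where it bounds ordinary tree-cut width; see also Chang, Kwon and
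Lee~\cite{CKL}. In our first step we only observe that the same decomposition
is slim. The largest number of edges in a torso was studied by Liu~\cite{Liu}
under the name \emph{torso-width}. It is a form of Bienstock's vertex
congestion~\cite{Bienstock}, which Harvey and Wood~\cite{HW} identified with the
treewidth of the line graph plus one. Moving vertices to new leaves is a standard
device in that setting. Magne, Paul, Sharma and Thilikos~\cite{MPST} characterize
a different parameter, edge-treewidth, by the treewidth and degrees of the blocks
of a graph; Corollary~\ref{cor:degtw} is an analogue for 2-edge-connected
components.

The equivalence has since been applied to \textsc{Colored
Clustering}~\cite{KKKN}, and the obstructions to slim tree-cut width have been
revisited by Jacob, Lochet and Paul~\cite{JLP}. We are not aware of a proof of
the equivalence other than that of~\cite{GK}.

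\section{Preliminaries}
\label{sec:prelims}

As in~\cite{GK}, graphs are finite and simple, except that torsos may have
parallel edges. The graph $G$ always has at least one vertex. We write $\Delta$
for maximum degree and $\tw$ for treewidth. A \emph{bridge} is an edge that lies
on no cycle, and $G^\circ$ is the graph obtained from $G$ by deleting all
bridges. The connected components of $G^\circ$, including single vertices, are
the \emph{2-edge-connected components} of $G$. They are bridgeless, they can be
found in linear time, and contracting each of them turns $G$ into a forest.

\runin{Slim Tree-Cut Width.}
A \emph{tree-cut decomposition} $(T,\XXX)$ of $G$ consists of a tree $T$ and
pairwise disjoint, possibly empty \emph{bags} $X_t$, $t\in V(T)$, whose union is
$V(G)$. (The tree is rooted in~\cite{GK}, but the root has no effect on the
width.) Each edge of $T$ splits $V(G)$ into two parts, and its \emph{adhesion} is
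the number of edges of $G$ between them. The \emph{restriction} of $(T,\XXX)$ to
a subgraph $C$ of $G$ has the same tree and the bags $X_t\cap V(C)$.

The \emph{torso} $H_t$ at a node $t$ is obtained from $G$ as follows. For each
component $T_i$ of $T-t$, merge the vertices in the bags of $T_i$ into one
\emph{peripheral} vertex $z_i$, deleting loops and keeping parallel edges. We
regard the edges of $H_t$ as edges of $G$. Two facts are immediate.
\begin{itemize}
\item[(T1)] The degree of $z_i$ in $H_t$ is the adhesion of the edge of $T$ that
joins $t$ to $T_i$.
\item[(T2)] An edge $uv$ of $G$ belongs to $H_t$ if and only if $t$ lies on the
path of $T$ between the nodes whose bags contain $u$ and $v$.
\end{itemize}

The \emph{2-center} of $H_t$ is what remains after repeatedly deleting peripheral
vertices of degree at most one. The \emph{slim width} of $(T,\XXX)$ is the least
$k$ such that all adhesions are at most $k$ and all 2-centers have at most $k$
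vertices. The \emph{torso-width} of $(T,\XXX)$ is the largest number of edges in
a torso. The minima of these two quantities over all tree-cut decompositions of
$G$ are denoted $\stcw(G)$ and $\torw(G)$.

\runin{Super Edge-Cut Width.}
Let $F$ be a maximal spanning forest of a graph $Q$. For $x\in V(Q)$, let
$\Eloc(x)$ be the set of edges $uv\in E(Q)\setminus E(F)$ such that $x$ lies on
the $u$--$v$ path of $F$, possibly as an endpoint. Define
\[
\ecw(Q,F)=1+\max_{x\in V(Q)}|\Eloc(x)|
\qquad\text{and}\qquad
\sec(G)=\min_{Q\supseteq G,\;F}\ecw(Q,F).
\]
The supergraph $Q$ may have additional vertices. We can always turn $F$ into a
tree by adding edges between its components to both $F$ and $Q$, since this
changes no set $\Eloc(x)$.

\section{Characterization by Spanning Trees}
\label{sec:main}

We begin with the passage from spanning trees to tree-cut decompositions.

\begin{proposition}
\label{pro:easy}
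Let $F$ be a spanning tree of a supergraph $Q$ of $G$, and let $s=\ecw(Q,F)$.
Then $F$ with the bags $X_t=\{t\}\cap V(G)$ is a tree-cut decomposition of $G$ of
slim width at most $2s-1$.
\end{proposition}

\begin{proof}
Fix a node $t$. By (T2), each edge of $H_t$ is either one of the at most $s-1$
edges of $\Eloc(t)$ or an edge of $F$ incident with $t$. A peripheral vertex
meets at most one edge of the second kind. Its degree is therefore at most $s$,
and so by (T1) all adhesions are at most $s\le 2s-1$. Moreover, a peripheral
vertex of degree at least two must meet an edge of $\Eloc(t)$, so there are at
most $2(s-1)$ such vertices. As $|X_t|\le1$, the 2-center has at most $2s-1$
vertices.
\end{proof}

For the converse, we first show that slim width bounds the number of edges in a
torso once the bridges are left out.

\begin{lemma}
\label{lem:count}
Let $(T,\XXX)$ be a tree-cut decomposition of $G$ of slim width $k$. Its
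restriction to any bridgeless subgraph $C$ of $G$ has torso-width less
than~$k^2$.
\end{lemma}

\begin{proof}
Fix a node $t$, and let $D$ be the subgraph of $H_t$ formed by the edges of $C$
in $H_t$ and their endpoints. Every edge of $C$ lies on a cycle of $C$, and a
cycle that leaves a set of vertices must return to it. Hence every peripheral
vertex of $D$ has degree at least two in $D$. It follows that no vertex of $D$ is
ever deleted in forming the 2-center, so $D$ has at most $k$ vertices.

Suppose that $a$ of them lie in $X_t$ and $b$ are peripheral. The latter have
degree at most $k$ by (T1). If $a\ge1$, then
$|E(D)|\le\binom a2+bk<(a+b)k\le k^2$. If $a=0$, then $|E(D)|\le bk/2<k^2$.
\end{proof}

Next, we assemble decompositions of the 2-edge-connected components into one
forest.

\begin{lemma}
\label{lem:glue}
Suppose that each 2-edge-connected component $C$ of $G$ is given with a tree-cut
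decomposition $(T^C,\XXX^C)$ of torso-width at most $\ell$. Then one can
construct, in time linear in the size of the input, a supergraph $Q$ of $G$ and a
maximal spanning forest $F$ of $Q$ with $\ecw(Q,F)\le\ell+1$.
\end{lemma}

\begin{proof}
Take the trees $T^C$ to be disjoint from each other and from $G$. Let $F^C$ be
the tree obtained from $T^C$ by attaching each vertex of $C$ as a leaf to the
node whose bag contains it. Let $F$ consist of all the trees $F^C$ and all the
bridges of $G$, and put $Q=G\cup F$. Contracting the trees $F^C$ in $F$ gives the
same forest as contracting the components $C$ in $G$, so $F$ is a forest.

Each edge of $Q$ outside $F$ is an edge $uv$ of some component $C$, and its
endpoints are joined by a path within $F^C$. Thus $F$ is a maximal spanning
forest of $Q$, and for $x\in V(F^C)$ the set $\Eloc(x)$ contains only edges of
$C$. If $x$ is a node of $T^C$, then by (T2) these are the edges of the torso of
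$(T^C,\XXX^C)$ at $x$, so $|\Eloc(x)|\le\ell$. If $x$ is a vertex of $C$, then
$\Eloc(x)\subseteq\Eloc(t)$, where $t$ is the unique neighbor of $x$ in $F^C$.
\end{proof}

The equivalence now follows.

\begin{theorem}
\label{thm:main}
For every graph $G$,
\[
\stcw(G)\le 2\sec(G)-1\qquad\text{and}\qquad \sec(G)\le\stcw(G)^2 .
\]
Moreover, from a tree-cut decomposition of $G$ of slim width $k$ one can compute
in quadratic time a supergraph $Q$ of $G$ and a spanning tree $F$ of $Q$ with
$\ecw(Q,F)\le k^2$.
\end{theorem}

\begin{proof}
The first inequality is Proposition~\ref{pro:easy}. For the rest, restrict the
given decomposition $(T,\XXX)$ to each 2-edge-connected component of $G$. By
Lemma~\ref{lem:count} we may apply Lemma~\ref{lem:glue} with $\ell=k^2-1$, and we
then extend the resulting forest to a tree. Since at most $|V(G)|$ copies of $T$
are made, this takes time $\bigoh(|V(G)|\cdot|V(T)|+|E(G)|)$.
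\end{proof}

Neither the exponent nor the leading constant in the second inequality can be
improved.

\begin{proposition}
\label{pro:tight}
For every $k\ge3$ there is a graph $G$ with $\stcw(G)=k$ and $\sec(G)>(k-1)^2$.
\end{proposition}

\begin{proof}
Let $G$ consist of $k-1$ disjoint paths with $k$ vertices each, and a vertex $v$
adjacent to all their vertices. Start with a node whose bag is $\{v\}$. For each
path $p_1\dots p_k$, give this node a child with bag $\{p_1,\dots,p_{k-2}\}$,
which in turn has a child with bag $\{p_{k-1},p_k\}$. Every adhesion is $k$ or
$3$, and every torso has $k$ or $3$ vertices. Hence $\stcw(G)\le k$.

Let $F$ be a spanning tree of a supergraph of $G$. Consider one of the paths $P$,
and suppose that $j$ of the $k$ edges between $v$ and $P$ are in $F$. The other
$k-j$ are in $\Eloc(v)$. Since $P$ visits at least $j$ components of $F-v$, at
least $j-1$ of its edges join different components, and these are in $\Eloc(v)$
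too. Each path thus contributes at least $k-1$ edges, so $\sec(G)>(k-1)^2$.
Theorem~\ref{thm:main} now gives $\stcw(G)>k-1$.
\end{proof}

\section{Characterization by Weak Immersions}
\label{sec:immersions}

Section~\ref{sec:main} reduces slim tree-cut width to the torso-width of the
2-edge-connected components, and torso-width is well understood. The next lemma
is known in the language of congestion and line graphs~\cite{Bienstock,HW}; we
include its proof for completeness. Here $L(C)$ is the line graph of $C$, and the
graph with no vertices has treewidth $-1$.

\begin{lemma}
\label{lem:line}
For every graph $C$ we have $\torw(C)=\tw(L(C))+1$ and
\[
\max\{\Delta(C),\tw(C)\}\le\torw(C)\le\Delta(C)\cdot(\tw(C)+1).
\]
\end{lemma}

\begin{proof}
Consider a tree-cut decomposition of $C$ of torso-width $\ell$. By (T2), each
edge appears in the torsos along a path, and all edges at a vertex $v$ appear in
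the torso of the node whose bag contains $v$. So $\Delta(C)\le\ell$, and the edge
sets of the torsos form a tree decomposition of $L(C)$ of width $\ell-1$.
Conversely, in any tree decomposition of $L(C)$ the edges at a vertex $v$ form a
clique, and hence lie in the bag of some node. Assign $v$ to such a node. This
defines a tree-cut decomposition of $C$ in which, by (T2), the edges of each
torso lie in the corresponding bag. The equality follows.

For the upper bound, replace each bag in a tree decomposition of $C$ by the set
of edges incident with it; the result is a tree decomposition of $L(C)$.

Finally, take a tree-cut decomposition of torso-width $\ell$ and attach the
vertices of $C$ as leaves, as in Lemma~\ref{lem:glue}. Give each new leaf $v$ the
bag $\{v\}$ and every other node an empty bag. For each edge $uv$, choose one
endpoint and add it to all bags on the path between the leaves $u$ and $v$. This
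yields a tree decomposition of $C$. Its bags have size at most $\ell$ at the old
nodes and at most $\Delta(C)+1\le\ell+1$ at the new leaves, so $\tw(C)\le\ell$.
\end{proof}

\begin{corollary}
\label{cor:degtw}
For every graph $G$,
\[
\max\{\Delta(G^\circ),\tw(G^\circ)\}<\stcw(G)^2
\quad\text{and}\quad
\stcw(G)\le 2\Delta(G^\circ)\cdot(\tw(G^\circ)+1)+1.
\]
\end{corollary}

\begin{proof}
The first inequality combines Lemmas~\ref{lem:count} and~\ref{lem:line}. The
second combines Lemmas~\ref{lem:line} and~\ref{lem:glue} with
Proposition~\ref{pro:easy}.
\end{proof}

Thus a graph class has bounded slim tree-cut width exactly when deleting the
bridges leaves bounded degree and bounded treewidth. These two conditions account
for the two families of obstructions found in~\cite{GK}.

A graph $J$ is a \emph{weak immersion} of $G$, written $J\le_I G$, if the
vertices of $J$ can be mapped to distinct vertices of $G$ and the edges of $J$ to
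pairwise edge-disjoint paths joining the images of their
endpoints.\footnote{The definition in~\cite{GK} uses deletions and liftings in
simple graphs, and our proof applies to it as well. A sequence of such operations
yields paths as above. Conversely, the paths that we need to lift form a
subdivision or lie in a forest, so lifting them never creates parallel edges.}
The \emph{windmill} $W_r$ consists of $r$ triangles with one common vertex. The
\emph{wall} $\Wall_r$ is the subgraph of the $r\times r$ grid with all horizontal
edges $(i,j)(i,j+1)$ and those vertical edges $(i,j)(i+1,j)$ for which $i+j$ is
even.

The grid theorem of Robertson and Seymour~\cite{RS} provides a function
$w$, with positive integer values, such that every graph of treewidth at least
$w(r)$ has the $r\times r$ grid as a minor. Such a graph contains a subdivision
of $\Wall_r$, because $\Delta(\Wall_r)\le3$.

\begin{theorem}
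\label{thm:immersions}
Let $G$ be a graph and $r$ a positive integer.
\begin{itemize}
\item[(a)] If $\Wall_{2r^2}\le_I G$ or $W_{r^2}\le_I G$, then $\stcw(G)\ge r$.
\item[(b)] If $\stcw(G)\ge 6r\cdot w(r)$, then $\Wall_r\le_I G$ or $W_r\le_I G$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We may assume that $r\ge2$. The windmill $W_{r^2}$ is bridgeless and has a
vertex of degree $2r^2$. Contracting every second edge in each row of
$\Wall_{2r^2}$ gives a $2r^2\times r^2$ grid, so this wall has a block of
treewidth at least $r^2\ge4$, and this block is bridgeless. In either case,
Lemma~\ref{lem:line} gives a bridgeless graph $J\le_I G$ with $\torw(J)\ge r^2$.

Let $C\subseteq G$ be the union of the paths representing the edges of $J$.
Cycles of $J$ become closed trails, so $C$ is bridgeless. By
Lemma~\ref{lem:count}, $C$ has a decomposition $(T,\XXX)$ of torso-width less
than $\stcw(G)^2$. Keeping only the images of the vertices of $J$ gives a
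decomposition of $J$. If an edge of $J$ lies in the torso at $t$, then so does an
edge of the path representing it; otherwise that whole path would lie in the bags
of a single component of $T-t$. The paths are edge-disjoint, so
$r^2\le\torw(J)<\stcw(G)^2$.

(b) Suppose that $G$ has neither immersion. Then $\tw(G)<w(r)$. We claim that
every vertex $v$ has degree less than $3r$ in $G^\circ$. Fix a maximal spanning
forest of $G^\circ-v$, and consider one of its trees that contains $d\ge1$
neighbors of $v$ in $G^\circ$. Since $G^\circ$ is bridgeless, $d\ge2$. Choose
$\lfloor d/2\rfloor\ge d/3$ disjoint pairs of these neighbors so that the tree
paths joining the pairs have minimum total length. These paths are edge-disjoint:
if two shared an edge, then pairing their endpoints on each side of that edge
would reduce the total length.

Over all trees we obtain at least $\deg_{G^\circ}(v)/3$ pairs. Together with the
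edges to $v$, their paths form an immersion of a windmill with one triangle per
pair. There are therefore fewer than $r$ pairs, which proves the claim.
Corollary~\ref{cor:degtw} now gives
$\stcw(G)\le2(3r-1)\cdot w(r)+1<6r\cdot w(r)$.
\end{proof}

\section{Approximating Slim Tree-Cut Width}
\label{sec:approx}

The algorithm of~\cite{GK} starts from the approximation of tree-cut width by Kim
et al.~\cite{KOPST} and makes its output very nice. By Lemma~\ref{lem:line}, we
can work with ordinary tree decompositions instead.

\begin{theorem}[Korhonen~\cite{Korhonen}]
\label{thm:korhonen}
Given an $N$-vertex graph and an integer $p\ge0$, one can in time
$2^{\bigoh(p)}\cdot N$ either find a tree decomposition of width at most $2p+1$
or determine that the treewidth exceeds $p$.
\end{theorem}

\begin{theorem}
\label{thm:approx}
Given an $n$-vertex graph $G$ and an integer $\omega\ge1$, one can in time
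$2^{\bigoh(\omega^2)}\cdot n$ either determine that $\stcw(G)>\omega$, or find
both a tree-cut decomposition of $G$ of slim width at most $4\omega^2+1$ and a
spanning tree $F$ of a supergraph $Q$ of $G$ with $\ecw(Q,F)\le2\omega^2+1$.
\end{theorem}

\begin{proof}
If $\stcw(G)\le\omega$, then by Lemmas~\ref{lem:count} and~\ref{lem:line} every
2-edge-connected component $C$ satisfies $\Delta(C)<\omega^2$ and
$\tw(L(C))<\omega^2$. As there are fewer than $n$ bridges, $G$ then has at most
$\omega^2n$ edges. We reject if $G$ has more edges than this. Otherwise we
compute the components $C$, and reject if one of them violates the degree bound.

Each line graph $L(C)$ now has at most $\omega^2|V(C)|$ vertices. We apply
Theorem~\ref{thm:korhonen} to it with $p=\omega^2-1$, and reject if its treewidth
is reported to exceed $p$. If we have not rejected, we have a tree decomposition
of each $L(C)$ with bags of size at most $2\omega^2$. As in the proof of
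Lemma~\ref{lem:line}, assigning each vertex to a node whose bag contains all its
edges gives a tree-cut decomposition of $C$ of torso-width at most $2\omega^2$.
(A single-vertex component receives a one-node decomposition.)

Lemma~\ref{lem:glue}, followed by extending the forest to a tree, produces $Q$
and $F$. Proposition~\ref{pro:easy} then gives slim width at most
$2(2\omega^2+1)-1=4\omega^2+1$. The calls to Theorem~\ref{thm:korhonen} take time
$2^{\bigoh(\omega^2)}\cdot n$ in total. All other steps take time linear in $n$
and the size of the tree decompositions, up to a factor polynomial in $\omega$.
\end{proof}

\section{Conclusion}

The equivalence of slim tree-cut width and super edge-cut width has a simple
cause: both parameters ignore bridges, and on the rest of the graph both measure
how many edges pass through a node of a tree. The same fact explains the
forbidden immersions and reduces approximation to a treewidth computation.

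The questions raised in~\cite{GK} about computing slim tree-cut width exactly, or
within a constant factor, in fixed-parameter time are not settled by our
argument. It would also be interesting to know the largest super edge-cut width
of a graph of slim tree-cut width $k$. For $k\ge3$, Theorem~\ref{thm:main} and
Proposition~\ref{pro:tight} place it between $(k-1)^2+1$ and $k^2$.

\end{document}
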